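# Two sample paths suffice: a short proof of the mean field limit for continuous-time Markov decision processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bäuerle and Höfer showed, without Lipschitz assumptions, that a deterministic control problem asymptotically bounds the value of an $N$-agent Markov decision process. They also showed that its optimal controls are asymptotically optimal when they determine a unique trajectory. We give a short proof that uses neither weak convergence of processes nor a topology on control functions. For each $N$ we pick two sample paths that have little noise and whose rewards nearly bracket the expected reward. The rest is a deterministic convexity argument in $\mathbb R^{|S|+1}$. We also recover the rate $N^{-1/2}$ for Lipschitz data and the process-level limit theorem.

## 1. Known results and what is new

### Known results

The main result of Bäuerle and Höfer [1] has three parts:

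- an asymptotic upper bound for all policies (Theorem 5.1);
- asymptotic optimality of open-loop controls (Theorem 5.2);
- the rate $N^{-1/2}$ for Lipschitz data (Theorem 5.5).

All numbering refers to the arXiv version.

Theirs is the only proof I know of the first two parts for merely continuous data. It first establishes a limit theorem for the laws of the state–action processes (Theorem 4.3). That step uses two tightness criteria in Skorokhod space, a criterion for continuity of limit paths, compactness of relaxed controls in the Young topology, and Skorokhod's representation theorem.

Other proofs are known under Lipschitz assumptions. Cecchin [3] obtains the rate $N^{-1/2}$ through viscosity solutions. In a discrete-time model, Gast, Gaujal and Le Boudec [7] feed the realized random control into the limiting differential equation. Munoz [10] recently used a related pathwise construction for diffusions. These comparisons rely on quantitative stability, which continuity alone does not provide.

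### What is new

The contribution is a simpler proof of the non-Lipschitz theorem. **We remove the randomness before taking any limit**, by selecting individual sample paths. We then take a limit only of their integrated drift and reward. The controls need not converge, because we recover a control from the derivative of this limit.

Thus Theorem 4.3 of [1] and all the tools just listed drop out. The proof uses Doob's inequality, the Arzelà–Ascoli theorem, differentiation of Lipschitz functions, and an explicit measurable choice. It is given in full in Section 3 and treats finite and infinite horizons together.

The individual ingredients are classical:

- The martingale estimate is of the kind used by Kurtz [9], and also appears in [1].
- The convexity and selection argument goes back to Filippov [5].
- Viewing noisy paths as perturbed solutions of a differential inclusion is standard in stochastic approximation [2, 6, 11].
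- For the rate I use the coupling of [7].

No theorem from these papers is invoked. Section 4 adds a short independent proof of Theorem 4.3 of [1].

One hypothesis needs care. In [1], continuity in the action and continuity in the distribution are listed separately, but the proofs use joint continuity through Lemma 7.1. Section 5 shows that the upper bound is false under separate continuity alone. We therefore prove it under the joint continuity used in [1]. For finite action sets the two conditions coincide.

## 2. The model and the theorem

### Data

Let $S$ be finite. Let $\Delta\subset\mathbb R^S$ be the probability simplex, with vertices $e_i$ and Euclidean norm $|\cdot|$. An agent in state $i$ chooses actions from a nonempty compact metric space $D(i)$. The space
$$U=\prod_{i\in S}\mathcal P(D(i))$$
of randomized decisions is convex, compact and metrizable.

When the population distribution is $\xi\in\Delta$, an agent in state $i$ using action $a$ has transition rates $q_{ij}(a,\xi)$ and reward rate $\rho_i(a,\xi)$. Throughout we assume
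$$q_{ij}\ge0\quad(i\ne j),\qquad \sum_jq_{ij}=0,\qquad |q_{ij}|\le Q.$$
We also assume that the functions
$$\xi_i\,q_{ij}(a,\xi),\qquad \xi_i\,\rho_i(a,\xi) \tag{1}$$
are bounded and separately continuous in $a$ and $\xi$. These conditions follow from (Q1)–(Q5), (R1), (R2) and the bound (2.2) of [1].

For $v=(v^i)_{i\in S}\in U$, define
$$\lambda_{ij}(\xi,v)=\xi_i\int q_{ij}(a,\xi)\,v^i(da),$$
$$f(\xi,v)=\sum_{i\ne j}\lambda_{ij}(\xi,v)(e_j-e_i),\qquad
r(\xi,v)=\sum_i\xi_i\int\rho_i(a,\xi)\,v^i(da).$$
Since the rows of $q$ sum to zero, $f_j=\sum_i\lambda_{ij}$ and $\sum_{i\ne j}\lambda_{ij}\le Q$. The map
$$F=(f,r):\Delta\times U\to\mathbb R^S\times\mathbb R$$
is bounded, affine in $v$, and separately continuous, hence Borel.

The time interval $I$ is one of the following:

- $[0,T]$, with discount rate $\beta\ge0$ and a continuous terminal reward $g$;
- $[0,\infty)$, with $\beta>0$. Here we put $T=\infty$ and omit all terms evaluated at $T$.

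We use two further conditions where stated.

**(Joint)** The functions (1) are jointly continuous. Then $F$ is uniformly continuous on $\Delta\times U$.

**(Lip)** The functions (1) and $g$ are Lipschitz in $\xi$, uniformly in $a$. Then $f(\cdot,v)$, $r(\cdot,v)$ and $g$ have a common Lipschitz constant $L$, independent of $v$.

The hypotheses of Theorem 5.5 of [1] imply (Lip), because products of bounded Lipschitz functions are Lipschitz.

### The deterministic problem

A *control* is a Borel map $u:I\to U$. A *pair* $(x,u)$ consists of a Borel path $x:I\to\Delta$ and a control. Its *reward* and *defect* are
$$J(x,u)=\int_0^Te^{-\beta t}r(x_t,u_t)\,dt+g(x_T),$$
$$M_t(x,u)=x_t-x_0-\int_0^tf(x_s,u_s)\,ds.$$
There is a constant $B$ with $|J|\le B$ for all pairs.

A *trajectory from $m$* is a pair with $x_0=m$ and zero defect. Let $V(m)$ be the supremum of $J$ over these trajectories. This is the value of problem (F) in [1].

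### The $N$-agent problem

An *$N$-agent system* is a random pair $(X^N,u^N)$ on a filtered probability space with the following properties. The control $u^N$ is progressively measurable. The process $X^N$ is an adapted, right-continuous step process in $\Delta\cap N^{-1}\mathbb Z^S$, whose jumps have the form $(e_j-e_i)/N$. If $Z^{ij}_t$ counts such jumps up to time $t$, then
$$Z^{ij}_t-N\int_0^t\lambda_{ij}(X^N_s,u^N_s)\,ds\quad\text{is a martingale for all } i\ne j. \tag{2}$$

This covers feedback, open-loop and history-dependent policies. It also covers the model with labelled agents: take $X^N$ to be the empirical distribution, and $u^{N,i}$ the average action distribution of the agents in state $i$. Every deterministic control defines such a system, namely a finite Markov chain with bounded time-dependent rates.

**Theorem 1.** *Let $(X^N,u^N)$ be $N$-agent systems such that $\eta_N:=\mathbb E|X^N_0-m|\to0$.*

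**(a) Upper bound.** *Under (Joint),*
$$\limsup_{N\to\infty}\mathbb EJ(X^N,u^N)\le V(m).$$

**(b) Open-loop controls.** *Suppose that every $u^N$ equals one deterministic control $u$, and that there is exactly one trajectory $(x,u)$ from $m$ with this control. Then*
$$\mathbb EJ(X^N,u)\to J(x,u).$$
*In particular, the limit is $V(m)$ if $u$ is optimal.*

**(c) Rate.** *Assume (Lip), and either $T<\infty$ or $\beta>L$. Then every control has exactly one trajectory from $m$. There is a constant $C=C(L,Q,T,\beta)$ such that*
$$\mathbb EJ(X^N,u^N)\le V(m)+C(\eta_N+N^{-1/2}).$$
*In the situation of (b), moreover,*
$$|\mathbb EJ(X^N,u)-J(x,u)|\le C(\eta_N+N^{-1/2}).$$

Parts (a), (b) and (c) give Theorems 5.1, 5.2 and 5.5 of [1], respectively.

## 3. Proof of Theorem 1

### 3.1 The noise is small

Write $M^N=M(X^N,u^N)$ and $W^N_t=\sup_{s\le t}|M^N_s|$.

**Lemma 2.** *Every $N$-agent system satisfies $\mathbb EW^N_t\le\sqrt{8Qt/N}$.*

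*Proof.* Multiply (2) by $(e_j-e_i)/N$ and sum over $i\ne j$. The result is $M^N$. Thus $M^N$ is a martingale starting at $0$, and on bounded intervals it is bounded and of finite variation. Its jumps have squared length $2/N^2$ and total rate at most $NQ$. Hence
$$\mathbb E|M^N_t|^2=\mathbb E\sum_{s\le t}|M^N_s-M^N_{s-}|^2\le\frac{2Qt}{N}.$$
Doob's inequality gives $\mathbb E(W^N_t)^2\le8Qt/N$, and Cauchy–Schwarz finishes the proof. ∎

### 3.2 A deterministic lemma

**Lemma 3.** *Let $(x^n,u^n)$ be deterministic pairs with $x^n_0\to m$ and $M(x^n,u^n)\to0$ locally uniformly on $I$. Assume one of the following:*

1. *all $u^n$ equal one control $u$;*
2. *(Joint) holds.*

*Then every cluster point of the sequence $J(x^n,u^n)$ is the reward of a trajectory from $m$. In case 1, this trajectory has control $u$.*

*Proof.* Pass to a subsequence along which the rewards converge to the given cluster point. The functions
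$$z^n_t=(y^n_t,w^n_t)=\int_0^tF(x^n_s,u^n_s)\,ds$$
vanish at $0$ and have a common Lipschitz constant. By Arzelà–Ascoli, a further subsequence converges locally uniformly to a Lipschitz function $z=(y,w)$. Consequently
$$x^n=x^n_0+y^n+M(x^n,u^n)\longrightarrow x:=m+y$$
locally uniformly. The path $x$ is continuous and takes values in $\Delta$.

It suffices to find a control $u$ such that
$$z_t=\int_0^tF(x_s,u_s)\,ds\qquad(t\in I). \tag{3}$$
Indeed, the first component of (3) says that $(x,u)$ is a trajectory. By the second component, integration by parts and dominated convergence (using $|w^n_t|\le\|r\|_\infty t$),
$$J(x^n,u^n)=\beta\int_0^Te^{-\beta t}w^n_t\,dt+e^{-\beta T}w^n_T+g(x^n_T)\longrightarrow J(x,u).$$

*Case 1.* Equation (3) follows by dominated convergence, since $F(\cdot,u_s)$ is continuous for each $s$.

*Case 2.* Fix an interior time $t$ at which $z$ is differentiable. The set $K=F(x_t,U)$ is compact and convex, because $F(x_t,\cdot)$ is continuous and affine.

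Let $\varepsilon>0$. Since $F$ is uniformly continuous and $x^n\to x$ uniformly near $t$, there is $h_0>0$ such that
$$|F(x^n_s,u^n_s)-F(x_t,u^n_s)|\le\varepsilon$$
for all $s\in[t,t+h_0]$ and all large $n$. So $F(x^n_s,u^n_s)$ lies in the closed $\varepsilon$-neighbourhood of $K$. This neighbourhood is convex, so it also contains the average $(z^n_{t+h}-z^n_t)/h$ for $0<h\le h_0$. Letting $n\to\infty$, then $h\to0$, then $\varepsilon\to0$ gives
$$\dot z_t\in F(x_t,U).$$

It remains to choose a preimage measurably. Like every nonempty compact metric space, $U$ is the image of the Cantor set $\mathcal C\subset[0,1]$ under a continuous map $p$ [8, Theorem 4.18]. For $\zeta\in F(\xi,U)$, put
$$\sigma(\xi,\zeta)=\min\{c\in\mathcal C:F(\xi,p(c))=\zeta\}.$$
The set $\{\sigma\le b\}$ is the image of $\Delta\times\{c\in\mathcal C:c\le b\}$ under the continuous map $(\xi,c)\mapsto(\xi,F(\xi,p(c)))$. It is therefore compact, and $\sigma$ is Borel.

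Set $u_t=p(\sigma(x_t,\dot z_t))$ at interior differentiability points of $z$, and give $u$ a fixed value elsewhere. Then $\dot z_t=F(x_t,u_t)$ almost everywhere. Since $z$ is Lipschitz, (3) follows. ∎

### 3.3 Two sample paths: proof of (a) and (b)

Put
$$J_N=J(X^N,u^N),\qquad R_N=|X^N_0-m|+W^N_{\min(T,\sqrt N)}.$$
Lemma 2 gives $\mathbb ER_N\le\eta_N+\sqrt{8Q}\,N^{-1/4}\to0$. By Markov's inequality, the events
$$G_N=\{R_N\le\sqrt{\mathbb ER_N}\}$$
have probability tending to $1$. Since $|J_N|\le B$,
$$\big|\mathbb EJ_N-\mathbb E[J_N\mid G_N]\big|\le2B\,\mathbb P(G_N^c)\to0. \tag{4}$$

A random variable takes a value at most its mean and a value at least its mean. For large $N$ we may therefore choose outcomes $\omega_N^-,\omega_N^+\in G_N$ with
$$J_N(\omega_N^-)\le\mathbb E[J_N\mid G_N]\le J_N(\omega_N^+). \tag{5}$$
By the definition of $G_N$, both deterministic sequences $(X^N,u^N)(\omega_N^\pm)$ have initial points tending to $m$ and defects tending to zero locally uniformly. So Lemma 3 applies to them.

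In (a), every cluster point of the bounded sequence $J_N(\omega_N^+)$ is the reward of a trajectory from $m$, and so is at most $V(m)$. Now (4) and (5) give (a).

In (b), the only possible cluster point of either bounded sequence $J_N(\omega_N^\pm)$ is $J(x,u)$. Both sequences therefore converge to it, and (4) and (5) give (b). ∎

**Existence of trajectories and optimal controls.** Apply the same construction to any deterministic control $u$, with initial states tending to $m$. Case 1 of Lemma 3 then produces a trajectory from $m$ with control $u$. Under (Joint), applying case 2 to a maximizing sequence of trajectories shows also that $V(m)$ is attained.

### 3.4 Proof of (c)

We have just seen that every control has a trajectory from $m$. Under (Lip) it is unique, by Gronwall's inequality.

Fix an outcome, and let $(x,u^N)$ be the trajectory from $m$ driven by the realized control. Then
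$$|X^N_t-x_t|\le|X^N_0-m|+W^N_t+L\int_0^t|X^N_s-x_s|\,ds.$$
Since $W^N$ is nondecreasing, Gronwall's inequality gives
$$|X^N_t-x_t|\le b_t:=e^{Lt}\big(|X^N_0-m|+W^N_t\big).$$
Hence
$$|J(X^N,u^N)-J(x,u^N)|\le H_N:=L\int_0^Te^{-\beta t}b_t\,dt+Lb_T. \tag{6}$$
By Lemma 2, $\mathbb Eb_t\le e^{Lt}(\eta_N+\sqrt{8Qt/N})$. Thus $\mathbb EH_N\le C(\eta_N+N^{-1/2})$ if $T<\infty$ or $\beta>L$.

For every outcome, (6) gives $J(X^N,u^N)\le V(m)+H_N$. Taking expectations proves the first inequality in (c). If the control is deterministic, then so is $x$, and taking expectations in (6) proves the second. ∎

## 4. The process-level limit theorem

The proof of Theorem 1 is complete. Theorem 4.3 of [1], which it bypasses, also has a short proof.

Its statement involves the Young topology. Let $I=[0,\infty)$, and let $\mathcal R$ be the set of controls modulo equality almost everywhere. Give $\mathcal R$ the coarsest topology making all the maps
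$$u\mapsto\int_0^\infty\!\!\int\psi(t,a)\,u^i_t(da)\,dt$$
continuous. Here $\psi$ is measurable in $t$, continuous in $a$, and satisfies $\int_0^\infty\sup_a|\psi(t,a)|\,dt<\infty$. In this section only, we use the classical fact, also used in [1], that $\mathcal R$ is compact and metrizable [4].

**Theorem 4.** *Assume (Joint). For any sequence of $N$-agent systems, the laws of $(X^N,u^N)$ are relatively compact on the product of the Skorokhod space of $\Delta$-valued paths and $\mathcal R$. Every limit is almost surely a trajectory. In particular, its path is continuous.*

*Proof.* Extend $f$ to $\mathbb R^S\times U$ by composing it with the nearest-point projection onto $\Delta$. The extension is bounded and uniformly continuous.

Put $Y^N=X^N-M^N$. Every path of $Y^N$ belongs to the set $\mathcal Y$ of $\|f\|_\infty$-Lipschitz paths starting in $\Delta$. This set is compact and metrizable for locally uniform convergence. The pairs $(Y^N,u^N)$ thus lie in one compact metric space, so their laws are relatively compact.

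Suppose $(Y^N,u^N)\Rightarrow(Y,u)$ along a subsequence. By Lemma 2, $X^N-Y^N\to0$ locally uniformly in probability. Their Skorokhod distance therefore tends to zero in probability. Hence $(X^N,u^N)\Rightarrow(Y,u)$, and $Y$ is $\Delta$-valued.

For fixed $t$, the defect $M_t$ is continuous on $\mathcal Y\times\mathcal R$. Indeed, let $(y^n,v^n)\to(y,v)$. Uniform continuity lets us replace $f(y^n_s,v^n_s)$ by $f(y_s,v^n_s)$ in the integral, and the definition of the Young topology then gives convergence. Also,
$$M_t(Y^N,u^N)=\int_0^t\big[f(X^N_s,u^N_s)-f(Y^N_s,u^N_s)\big]\,ds\longrightarrow0$$
in probability. So almost surely $M_t(Y,u)=0$ for all rational $t$, and then for all $t$ by continuity. ∎

## 5. Joint continuity cannot be dropped

On $[0,1]^2$ define
$$\varphi(a,s)=\frac{2as}{a^2+s^2},\qquad\varphi(0,0)=0.$$
This function is bounded and separately continuous. It satisfies $\varphi(a,0)=0$ and $\varphi(1/N,1/N)=1$.

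Take $S=\{1,2,3\}$, $D(i)=[0,1]$, $T=\infty$ and $m=e_2$. Let
$$q_{23}(a,\xi)=-q_{22}(a,\xi)=\varphi(a,\xi_1),$$
let all other rates vanish, and let $\rho_i=\mathbf 1_{\{i=3\}}$. Read literally, (Q1)–(Q5), (R1) and (R2) of [1] all hold. Every trajectory from $m$ has no mass in state 1 and therefore stays at $m$. Thus $V(m)=0$.

Now start from $X^N_0=(1/N,\,1-1/N,\,0)$ and always use the action $1/N$. Each agent in state 2 moves to state 3 at rate 1, so
$$\mathbb EJ(X^N,u^N)=\Big(1-\frac1N\Big)\int_0^\infty e^{-\beta t}(1-e^{-t})\,dt\longrightarrow\frac1{\beta(\beta+1)}>V(m).$$
Moreover, the limiting path $(0,e^{-t},1-e^{-t})$ is not the path of any trajectory. So Theorems 1(a) and 4 both fail under separate continuity alone.

The reward can cause the same failure of Theorem 1(a). With $q\equiv0$ and $\rho_i(a,\xi)=\varphi(a,\xi_1)$, the same policies earn $1/\beta$, while $V(m)=0$.

## References

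1. N. Bäuerle and S. Höfer, *Continuous-time mean field Markov decision models*, Appl. Math. Optim. 90 (2024), article 12. arXiv:2307.01575.
2. M. Benaïm, J. Hofbauer and S. Sorin, *Stochastic approximations and differential inclusions*, SIAM J. Control Optim. 44 (2005), 328–348.
3. A. Cecchin, *Finite state N-agent and mean field control problems*, ESAIM Control Optim. Calc. Var. 27 (2021). arXiv:2010.11569.
4. M. H. A. Davis, *Markov Models and Optimization*, Chapman & Hall, 1993.
5. A. F. Filippov, *On certain questions in the theory of optimal control*, J. SIAM Control Ser. A 1 (1962), 76–84.
6. N. Gast and B. Gaujal, *Markov chains with discontinuous drifts have differential inclusion limits*, Performance Evaluation 69 (2012).
7. N. Gast, B. Gaujal and J.-Y. Le Boudec, *Mean field for Markov decision processes: from discrete to continuous optimization*, IEEE Trans. Automat. Control 57 (2012). arXiv:1004.2342.
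8. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
9. T. G. Kurtz, *Solutions of ordinary differential equations as limits of pure jump Markov processes*, J. Appl. Probab. 7 (1970), 49–58.
10. S. Munoz, *The optimal rate of convergence in mean field control via recoupled shadow flows*, arXiv:2607.11062 (2026).
11. G. Roth and W. H. Sandholm, *Stochastic approximations with constant step size and differential inclusions*, SIAM J. Control Optim. 51 (2013).
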